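\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm}
\allowdisplaybreaks[3]
\numberwithin{equation}{section}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Non-uniqueness and existence for the isentropic Euler system]{Non-uniqueness for every density\\ and existence for every datum\\ in the isentropic Euler system}
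\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the periodic Cauchy problem for the isentropic Euler equations in $n\ge2$ space dimensions, with pressure $\rho^\gamma$. For every $\gamma>1$ and every bounded measurable initial density away from vacuum, a dense set of initial momenta generates infinitely many bounded entropy solutions, defined for all times. For $\gamma\le 1+2/n$, every datum of finite energy has a global weak solution satisfying the global energy inequality. This solution is unique up to a critical time, at which infinitely many solutions obeying the local energy balance branch off. An example shows that the local energy inequality cannot be required before the critical time.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the isentropic Euler equations on the torus $\T^n=\R^n/\mathbb Z^n$, $n\ge2$. We prove that entropy solutions fail to be unique for every bounded initial density away from vacuum and a dense set of initial momenta. We also construct global solutions for all data of finite energy, and determine when they stop being unique.

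The density $\rho$ and the momentum $m$ of the gas satisfy
\begin{equation}\label{euler}
\left\{\begin{array}{l}
\dt\rho+\div m=0,\\[2pt]
\dt m+\div\Big(\dfrac{m\otimes m}{\rho}\Big)+\nabla p(\rho)=0,\\[6pt]
(\rho,m)(\cdot,0)=(\rho^0,m^0).
\end{array}\right.
\end{equation}
Unless otherwise stated, $p(\rho)=\rho^\gamma$ with $\gamma>1$; a constant factor in $p$ can be scaled out. With $P=p/(\gamma-1)$, the energy density and its flux are
\[
\eta(\rho,m)=\frac{|m|^2}{2\rho}+P(\rho),\qquad \Psi(\rho,m)=\big(\eta(\rho,m)+p(\rho)\big)\frac m\rho .
\]
An entropy solution is a weak solution satisfying the local energy inequality
\begin{equation}\label{local}
\dt\eta+\div\Psi\le0 .
\end{equation}
A finite-energy solution is one whose total energy never exceeds the initial one. Precise definitions are given in Section \ref{s:def}.

The first examples of non-unique entropy solutions, due to De Lellis and Sz\'ekelyhidi \cite{ds2}, have a piecewise constant density. Chiodaroli \cite{ch} proved that every positive $\rho^0\in C^1$ can be completed by a bounded momentum so that infinitely many entropy solutions exist for a short time. Our first theorem removes the regularity of the density and the restriction on time, and prescribes the momentum up to an arbitrarily small error.

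\begin{theorem}\label{t:density}
Let $n\ge2$, $\gamma>1$ and $1\le q<\infty$. Let $\rho^0\in L^\infty(\T^n)$ have positive essential infimum. For every $m^*\in L^q(\T^n;\R^n)$ and $\eps>0$ there is $m^0\in L^\infty(\T^n;\R^n)$, with $\|m^0-m^*\|_{L^q}<\eps$, for which \eqref{euler} has infinitely many bounded entropy solutions on $[0,\infty[$. They satisfy \eqref{local} with equality, and no two of them coincide on an interval $[0,\tau[$.
\end{theorem}

In the second theorem neither the density nor the momentum is perturbed. Its range of exponents is that of kinetic theory, and includes the monatomic gas and the shallow water equations.

\begin{theorem}\label{t:all}
Let $n\ge2$ and $1<\gamma\le1+2/n$. Every finite-energy datum has a finite-energy solution on $[0,\infty[$. More precisely, there is $T^*\in[0,\infty]$ with the following properties.
\begin{itemize}
\item[(a)] If $0<T\le T^*$, there is exactly one finite-energy solution on $[0,T[$, and its energy is constant.
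\item[(b)] If $T^*<\infty$, there are infinitely many finite-energy solutions on $[0,\infty[$, no two of which coincide on an interval $]T^*,T^*+\tau[$. Their energy equals the initial one at almost every time. They satisfy \eqref{local} with equality on $\T^n\times]T^*,\infty[$, and $\rho$, $1/\rho$, $m$ are bounded on $\T^n\times[t,\infty[$ for each $t>T^*$.
\end{itemize}
\end{theorem}

In particular, a datum with two finite-energy solutions has infinitely many. The same holds for a datum with one solution that loses energy, for instance through a shock.

\begin{remark}
One would like to have a global \emph{entropy} solution for every finite-energy datum. This is false, by Theorem \ref{t:no} below. We do not know whether it is true for bounded data, nor whether Theorem \ref{t:all} holds for $\gamma>1+2/n$. In (b) we do not claim that $\Psi$ is integrable up to $t=T^*$.
\end{remark}

Several results lie between \cite{ch} and Theorem \ref{t:density}. Feireisl \cite{fe} obtained global solutions for a class of regular densities, and Giri and Kwon \cite{gik} obtained continuous solutions for smooth densities. The data with infinitely many solutions were shown to be dense by Chen, Vasseur and Yu \cite{cvy}, with the global energy inequality in place of \eqref{local}, and by Chiodaroli and Feireisl \cite{cf}, on time intervals depending on the data. The closest result is due to Boutros and Markfelder \cite{bm}: for $n\in\{2,3\}$ and $\gamma\le1+2/n$, the data with infinitely many bounded entropy solutions on every finite time interval are dense in $L^q$. There the density is perturbed into a $C^1$ function, and the bound on $\gamma$ is essential to the proof. Theorem \ref{t:density} keeps the density fixed, however rough, and restricts neither $n$ nor $\gamma$.

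Theorem \ref{t:all} is a compressible counterpart of a recent theorem of Demmel and Wiedemann \cite{dw}. They solve the incompressible Euler equations for every $L^2$ datum under the global energy inequality, and they point out that non-uniqueness is equivalent to the existence of a subsolution which loses energy. They leave the local energy inequality open. We share their strategy of restarting a subsolution, taking a convex combination, and mollifying at a time-dependent scale. To our knowledge, weak solutions of \eqref{euler} satisfying an energy inequality were not known to exist for arbitrary data when $n\ge2$.

Our convex integration follows De Lellis and Sz\'ekelyhidi \cite{ds1,ds2}. The energy flux was made part of the differential inclusion by Gebhard and Kolumb\'an \cite{gk} and Markfelder \cite{ma2}. Oscillating densities appear in \cite{ma1,dsw}, and measure-valued solutions serve as a source of subsolutions in \cite{cvy,bm}. The main new ingredients are the construction of Section \ref{s:data}, which works at a merely measurable initial density, and Lemmas \ref{l:boost} and \ref{l:cont}.

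Section \ref{s:def} gives the definitions and two complementary results. Section \ref{s:geo} studies the differential inclusion. Section \ref{s:crit} gives a criterion for the existence of infinitely many solutions, whose proof is completed in Section \ref{s:osc}. Section \ref{s:rel} constructs subsolutions for all times, and Section \ref{s:data} constructs the initial momenta. The theorems are proved in Section \ref{s:proof}.

\section{Weak and entropy solutions to the isentropic Euler system}\label{s:def}

Integrals in $x$ are over $\T^n$ unless a domain is indicated. We set $\eta(0,m)=\infty$ for $m\neq0$, and all nonlinear terms are zero at $(\rho,m)=(0,0)$. Then $\eta$ is lower semicontinuous, and strictly convex where it is finite. A pair $(\rho^0,m^0)$ is a \emph{finite-energy datum} if $\rho^0\ge0$, $\int\rho^0>0$ and
\[
e_0:=\int\eta(\rho^0,m^0)\,dx<\infty .
\]

A \emph{weak solution} on $[0,T[$ is a pair $(\rho,m)$, with $\rho\ge0$ and $\eta(\rho,m)\in L^1_{loc}(\T^n\times[0,T[)$, such that
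\begin{gather*}
\int_0^T\!\!\int\big(\rho\,\dt\varphi+m\cdot\nabla\varphi\big)+\int\rho^0\varphi(\cdot,0)=0,\\
\int_0^T\!\!\int\Big(m\cdot\dt\phi+\frac{m\otimes m}{\rho}:\nabla\phi+p(\rho)\div\phi\Big)+\int m^0\cdot\phi(\cdot,0)=0
\end{gather*}
for all $\varphi,\phi\in C_c^\infty(\T^n\times[0,T[)$. It is a \emph{finite-energy solution} if $\int\eta(\rho,m)(x,t)\,dx\le e_0$ for a.e.\ $t$. Such a solution has a representative which is weakly continuous in time with values in $L^\gamma\times L^{2\gamma/(\gamma+1)}$. We always use this representative, for which the energy bound holds at every time.

A weak solution is an \emph{entropy solution} if $\Psi\in L^1_{loc}(\T^n\times[0,T[)$ and
\begin{equation}\label{entropy}
\int_0^T\!\!\int\big(\eta\,\dt\varphi+\Psi\cdot\nabla\varphi\big)+\int\eta(\rho^0,m^0)\varphi(\cdot,0)\ge0
\end{equation}
for all test functions $\varphi\ge0$. Taking $\varphi=\varphi(t)$ shows that entropy solutions are finite-energy solutions. A solution is \emph{bounded} if $\rho$, $1/\rho$ and $m$ belong to $L^\infty(\T^n\times]0,T[)$.

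The following result shows that \eqref{local} cannot be added to part (a) of Theorem \ref{t:all}.

\begin{theorem}\label{t:no}
Let $n\ge2$ and $\gamma>1$. There is a finite-energy datum with $\rho^0\equiv1$ such that, for every $T>0$, the only finite-energy solution on $[0,T[$ is stationary and has $\Psi\notin L^1(\T^n)$. This datum has no entropy solution on any time interval $[0,T[$.
\end{theorem}

The theorem of \cite{ch} allows a general pressure law. We recover it, for all times, as a by-product. Here $P(\rho)=\rho\int_1^\rho p(r)r^{-2}\,dr$.

\begin{proposition}\label{p:general}
Let $n\ge2$, and let $p$ be any continuous function on $]0,\infty[$. For every continuous $\rho^0>0$ there is a bounded $m^0$ with infinitely many bounded entropy solutions on $[0,\infty[$, all having $\rho(\cdot,t)=\rho^0$.
\end{proposition}

\section{Geometrical analysis}\label{s:geo}

\subsection{Differential inclusion}
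Let $\mathcal S^n$ be the space of symmetric $n\times n$ matrices. We treat the stress, the energy and the energy flux as independent unknowns. Thus we consider fields
\[
z=(\rho,m,S,E,F)\in\cZ:=\R\times\R^n\times\mathcal S^n\times\R\times\R^n
\]
solving the linear system
\begin{equation}\label{lin}
\dt\rho+\div m=0,\qquad\dt m+\div S=0,\qquad\dt E+\div F=0 .
\end{equation}
For $\rho>0$, $u\in\R^n$ and $L>1$ put
\begin{gather*}
\Phi(\rho,u)=\Big(\rho,\ \rho u,\ \rho u\otimes u+pI,\ \tfrac12\rho|u|^2+P,\ \big(\tfrac12\rho|u|^2+P+p\big)u\Big),\\
K_L=\{\Phi(\rho,u):L^{-1}\le\rho\le L,\ |u|\le L\}.
\end{gather*}
A solution of \eqref{lin} with values in $K_L$ is a bounded solution of the Euler equations for which \eqref{local} is an equality. With $h=P-\frac n2p$ we define
\[
R(z)=S-\frac{m\otimes m}{\rho}-p(\rho)I,\qquad\beta(z)=E-\tfrac12\tr S-h(\rho).
\]
Both vanish on $K_L$, and $E=\eta(\rho,m)+\frac12\tr R+\beta$. We shall use the subspaces
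\[
\cZ_1=\{z:E=\tfrac12\tr S\},\qquad\cW=\{z\in\cZ_1:\rho=0\}.
\]
Translations along $\cW$ preserve $\rho$ and $\beta$.

\subsection{Wave cone}
The wave cone $\Lambda$ consists of all $\bar z=(\bar\rho,\bar m,\bar S,\bar E,\bar F)$ for which there are a unit vector $\xi$ and $\sigma\in\R$ with
\begin{equation}\label{cone}
\bar m\cdot\xi=\sigma\bar\rho,\qquad\bar S\xi=\sigma\bar m,\qquad\bar F\cdot\xi=\sigma\bar E .
\end{equation}
Two families of directions will suffice. First, $\Phi(\rho,u_1)-\Phi(\rho,u_2)\in\Lambda\cap\cW$: take $\xi\perp u_1-u_2$ and $\sigma=u_1\cdot\xi$. Second, $(\bar\rho,0,0,\bar E,0)\in\Lambda$: take $\sigma=0$.

\subsection{Convex hulls}
For fixed $\rho$, the points $\Phi(\rho,u)$ lie in the affine space $A_\rho$ of states with density $\rho$ and $\beta=0$. The polynomials $1$, $u_i$, $u_iu_j$ $(i\le j)$, $|u|^2u_i$ are linearly independent. Hence a nonzero affine function on $A_\rho$ cannot vanish at $\Phi(\rho,u)$ for an open set of $u$.

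Let $\cH_L(\rho)$ be the interior, in $A_\rho$, of the convex hull of $\{\Phi(\rho,u):|u|<L\}$, and let
\[
\cH_L=\bigcup_{L^{-1}<\rho<L}\cH_L(\rho),\qquad\cH=\bigcup_L\cH_L .
\]
Everything we prove about these sets holds for any continuous pressure law.

\begin{lemma}\label{l:H}
{\rm(i)} $\cH_L$ is relatively open in $\{\rho>0,\ \beta=0\}$.

{\rm(ii)} $\cH=\{\rho>0,\ \beta=0,\ R>0\}$.

{\rm(iii)} For each $z\in\cH_L$ there is $\bar z\in\Lambda\cap\cW$ with $[z-\bar z,z+\bar z]\subset\cH_L$ and $|\bar z|\ge c(n)\dist(z,K_L)$.
\end{lemma}

\begin{proof}
(i) An interior point of a convex hull is interior to the hull of finitely many points $\Phi(\rho,u_j)$. This persists under small changes of the point and of $\rho$.

(ii) At the barycenter of $\Phi(\rho,\cdot)$ for a probability measure, $R$ equals $\rho$ times the covariance of the measure. So $R\ge0$ on the hull and $R>0$ in its interior.

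Conversely, let $z\in A_\rho$ have $R>0$, and suppose $z$ is not interior to the hull of $\Phi(\rho,\R^n)$. Then some nonzero affine function $l$ satisfies $l(z)\le0$ and
\[
Q(u):=l(\Phi(\rho,u))=a+b\cdot u+u\cdot Au+|u|^2c\cdot u\ge0\quad\text{for all }u .
\]
This forces $c=0$ and $A\ge0$. Therefore $l(z)=Q(m/\rho)+A:R/\rho$, which gives $A=0$ and then $Q\equiv0$, a contradiction. Thus $z$ is interior to the hull of finitely many points, and lies in some $\cH_L$.

(iii) By Carath\'eodory's theorem, $z=\sum_{j=1}^N\lambda_jz_j$ with $z_j=\Phi(\rho,u_j)$, $|u_j|<L$, $N=N(n)$ and $\lambda_1=\max\lambda_j$. For some $j$ we have $\lambda_j|z_j-z_1|\ge|z-z_1|/N$. The points $z\pm\lambda_j(z_j-z_1)$ lie in the hull and $z$ is interior to it. So $\bar z=\frac12\lambda_j(z_j-z_1)$ works.
\end{proof}

For rough densities we need room in the direction of $\beta$ as well. It is provided by oscillations of the density. Let $p=\rho^\gamma$, and let $\kappa\in\{1,0,-1\}$ be the sign of $1+\frac2n-\gamma$. Accordingly, $h$ is strictly convex, zero, or strictly concave.

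If $\kappa=0$, set $\cZ_0=\cZ_1$ and $\cU_L=\cH_L$. If $\kappa\ne0$, set $\cZ_0=\cZ$, and let $\cU_L$ be the union of the open segments $]z_1,z_2[$, where $z_1,z_2\in\cH_L$ have the same $(m,S,F)$ and different densities. In both cases put
\[
\cV_L=\cH_L\cup\cU_L,\quad\cU=\bigcup_L\cU_L,\quad\cV=\bigcup_L\cV_L,\quad\cZ_+=\{z\in\cZ_0:\rho>0,\ \kappa\beta\ge0\}.
\]

\begin{lemma}\label{l:U}
{\rm(i)} $\cU_L$ is open in $\cZ_0$, and $\cV_L$ is a relatively open subset of $\cZ_+$. If $\kappa\ne0$, then $\cU_L=\cV_L\cap\{\kappa\beta>0\}$.

{\rm(ii)} A state $z$ lies in $\cV$ if and only if $(\rho,E-\frac12\tr S)$ lies in the convex hull of the graph of $h$ over a compact interval $J\subset]0,\infty[$ such that
\[
S>\frac{m\otimes m}{r}+p(r)I\qquad\text{for all }r\in J.
\]
In particular, a state remains in $\cV$ if $F$ is changed, or if $\beta$ is multiplied by a factor in $[0,1]$ at fixed $(\rho,m,S)$.
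\end{lemma}

\begin{proof}
For $\kappa=0$ this is Lemma \ref{l:H}, so let $\kappa\ne0$. At the point $\lambda z_1+(1-\lambda)z_2$ we have
\[
(\rho,E-\tfrac12\tr S)=\lambda(\rho_1,h(\rho_1))+(1-\lambda)(\rho_2,h(\rho_2)).
\]
Hence $\kappa\beta>0$ on $\cU_L$. The right-hand side is a local diffeomorphism in $(\rho_1,\rho_2)$, because $h'$ is injective. Together with Lemma \ref{l:H}(i), this shows that $\cU_L$ is open.

Now let $z$ be close to a point of $\cH_L$, with $\kappa\beta(z)>0$. The equation $\frac12(h(\rho+s)+h(\rho-s))-h(\rho)=\beta(z)$ has a small solution $s>0$. The two states with densities $\rho\pm s$, the same $(m,S,F)$ as $z$, and $\beta=0$ lie in $\cH_L$. Their midpoint is $z$. This proves (i).

For (ii), use Lemma \ref{l:H}(ii) and two facts. The function $r\mapsto m\otimes m/r+p(r)I$ is convex, and every point of the hull of the graph over $J$ lies on a chord of that graph.
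\end{proof}

By openness, a compact subset of $\cH$, $\cU$ or $\cV$ lies in a single $\cH_L$, $\cU_L$ or $\cV_L$.

\section{A criterion for the existence of infinitely many solutions}\label{s:crit}

Throughout this section and the next, $\cO$ stands for $\cH$ or $\cU$.

\begin{definition}
A \emph{subsolution in $\cO$} on $]t_*,\infty[$ is a solution $Z$ of \eqref{lin} on $\T^n\times]t_*,\infty[$ with two properties. It is continuous except on a locally finite set of times. For each $t>t_*$, it maps $\T^n\times[t,\infty[$ into a compact subset of $\cO$. Subsolutions in $\cO_L$ are defined in the same way.
\end{definition}

\begin{proposition}\label{p:crit}
Let $J$ be a bounded open interval, $\Omega=\T^n\times J$, and let $Z:\Omega\to\cO_L$ be continuous. There are infinitely many bounded solutions $W$ of \eqref{lin} on $\T^n\times\R$ which vanish outside $\Omega$ and satisfy $Z+W\in K_L$ a.e.\ in $\Omega$. If $\cO=\cH$, they take values in $\cW$.
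\end{proposition}

Given a subsolution $Z$ on $]t_*,\infty[$, we apply this as follows. Split $]t_*,\infty[$ into a locally finite family of bounded intervals $J_i$, inside which $Z$ is continuous. On each $J_i$ take the smallest admissible integer $L$, and a sequence of distinct fields $W_i^{(j)}$, $j\in\mathbb N$. The fields
\begin{equation}\label{assemble}
Z^{(j)}=Z+\sum_iW_i^{(j)}
\end{equation}
solve the Euler equations and the local energy equality for $t>t_*$. They differ pairwise on every $J_i$. For each $t>t_*$, their values after time $t$ lie in a single $K_L$. If $Z$ is a subsolution in $\cO_L$ with $L$ an integer, all their values lie in $K_L$.

\subsection{The space of perturbations}
Let $X_0$ be the set of solutions $W\in C_c^\infty(\Omega;\cZ)$ of \eqref{lin} such that $Z+W$ takes values in $\cO_L$. If $\cO=\cH$, we also require $W$ to take values in $\cW$. The set $X_0$ contains $0$ and is bounded in $L^\infty$. Its weak closure $X$ in $L^2(\Omega)$ is therefore a compact metrizable space. The elements of $X$, extended by zero, solve \eqref{lin}. The next lemma is proved in Section \ref{s:osc}.

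\begin{lemma}\label{l:improve}
For every $W\in X_0$ there are $W_k\in X_0$ with $W_k\rightharpoonup W$ and
\[
\|W_k-W\|_{L^2}^2\ge c(n)\int_\Omega\dist^2(Z+W,K_L).
\]
\end{lemma}

\subsection{Proof of Proposition \ref{p:crit}}
The inclusion of $X$ into $L^2(\Omega)$, with the norm topology, is a pointwise limit of continuous maps, namely of finite-rank projections. Its points of continuity are therefore residual in $X$.

Let $W$ be such a point, and let $W^i\in X_0$ converge weakly to $W$. Lemma \ref{l:improve} and a diagonal argument give $\widetilde W^i\in X_0$, also converging weakly to $W$, with $\|\widetilde W^i-W^i\|^2\ge c\int\dist^2(Z+W^i,K_L)$. Both sequences converge strongly, so $Z+W\in K_L$ a.e.

Finally, $\cO_L\cap K_L=\emptyset$, so by Lemma \ref{l:improve} no point of $X_0$ is isolated. Hence $X$ has no isolated points, and its residual subsets are infinite. \qed

\section{Localized oscillations and the improvement step}\label{s:osc}

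Let $Q$ be the open unit cube of $\R^{n+1}$.

\begin{lemma}\label{l:wave}
Let $\bar z=z_1-z_2\in\Lambda$ and $z=\lambda z_1+(1-\lambda)z_2$ with $0<\lambda<1$. For every $\eps>0$ there is a solution $V\in C_c^\infty(Q;\cZ)$ of \eqref{lin}, with mean zero, such that $z+V$ stays within $\eps$ of $[z_1,z_2]$ and equals $z_1$ on an open set of measure at least $\lambda/2$. If $\bar z\in\cW$, then $V$ takes values in $\cW$.
\end{lemma}

\begin{proof}
For $\zeta\in\R^n\setminus\{0\}$ and $\tau\in\R$, let $\Pi=I-\zeta\otimes\zeta/|\zeta|^2$, and define
\begin{gather*}
\rho=\bar\rho,\qquad m=\Pi\bar m-\tau\bar\rho\frac{\zeta}{|\zeta|^2},\\
S=\Pi\bar S\Pi-\tau\frac{\zeta\otimes\Pi\bar m+\Pi\bar m\otimes\zeta}{|\zeta|^2}+\tau^2\bar\rho\frac{\zeta\otimes\zeta}{|\zeta|^4},\\
E=\bar E+\tfrac12\tr(S-\bar S),\qquad F=\Pi\bar F-\tau E\frac{\zeta}{|\zeta|^2}.
\end{gather*}
Then $\tau\rho+\zeta\cdot m=0$, $\tau m+S\zeta=0$ and $\tau E+\zeta\cdot F=0$. By \eqref{cone}, this state equals $\bar z$ at $(\zeta,\tau)=(\xi,-\sigma)$. It lies in $\cW$ if $\bar z$ does.

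Multiplied by $|\zeta|^6$, it becomes a homogeneous polynomial of degree $6$ in $(\zeta,\tau)$. Let $A(\partial)$ be the operator obtained by substituting $(\nabla,\dt)$ for $(\zeta,\tau)$. Then $A(\partial)\varphi$ solves \eqref{lin} for every $\varphi$, and $A(\partial)[\psi(\xi\cdot x-\sigma t)]=\psi^{(6)}(\xi\cdot x-\sigma t)\,\bar z$.

Choose a smooth $1$-periodic $\psi$ such that $\psi^{(6)}$ takes values in $[-\lambda,1-\lambda]$ and equals $1-\lambda$ on an interval of length $3\lambda/4$. Choose $\chi\in C_c^\infty(Q;[0,1])$ equal to $1$ on a cube of volume $3/4$. The field
\[
V=A(\partial)\big[k^{-6}\chi\,\psi(k(\xi\cdot x-\sigma t))\big]=\chi\,\psi^{(6)}(k(\xi\cdot x-\sigma t))\,\bar z+O(1/k)
\]
has no error term inside that cube. It has the required properties for large $k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:improve}]
\textit{Step 1.} We claim that for each $z\in\cO_L$ there is a mean-zero solution $V\in C_c^\infty(Q;\cZ)$ of \eqref{lin} with
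\[
z+V\in\cO_L,\qquad\int_Q|V|^2\ge c(n)\dist^2(z,K_L),
\]
and with values in $\cW$ if $\cO_L=\cH_L$. In the latter case, combine Lemma \ref{l:H}(iii) with Lemma \ref{l:wave}.

Otherwise $\kappa\neq0$ and $z=\lambda z_1+(1-\lambda)z_2$ as in the definition of $\cU_L$, with $\lambda\ge\frac12$. Let $\bar z$ be given by Lemma \ref{l:H}(iii) for $z_1$, and let $z_i'=z+(1-s)(z_i-z)$. For small $s\in]0,\frac12[$, Lemma \ref{l:U}(i) shows that both $[z_1',z_2']$ and $[z_1'-\bar z,z_1'+\bar z]$ lie in $\cU_L$.

Lemma \ref{l:wave} on the first segment gives a field equal to $z_1'-z$ on an open set of measure at least $\frac14$. In this set choose finitely many disjoint cubes of total measure $\frac18$. In each of them add a rescaled wave for the second segment. As these waves have mean zero, the sum $V$ satisfies
\[
\int_Q|V|^2\ge\tfrac18\big(|z_1'-z|^2+\tfrac14|\bar z|^2\big).
\]
The claim follows, since $\dist(z,K_L)\le2|z_1'-z|+\dist(z_1,K_L)$.

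\textit{Step 2.} For $y\in\Omega$, let $V_y$ be the field of Step 1 for $z=(Z+W)(y)$. Its range is compact. By Lemmas \ref{l:H}(i) and \ref{l:U}(i), for all $y'$ in any sufficiently small cube centered at $y$,
\[
(Z+W)(y')+V_y(Q)\subset\cO_L,\qquad\dist^2\big((Z+W)(y'),K_L\big)\le2\dist^2(z,K_L).
\]
By Vitali's theorem, finitely many disjoint cubes of this kind carry half of $\int_\Omega\dist^2(Z+W,K_L)$. Divide each into $k^{n+1}$ equal subcubes, and add to $W$ a rescaled copy of the corresponding $V_y$ in every subcube. The resulting $W_k$ have the required properties.
\end{proof}

\section{Construction of global subsolutions}\label{s:rel}

\subsection{Relaxed solutions}
We use a variant of the dissipative solutions of \cite{bfh}. A \emph{relaxed solution} on $[t_1,\infty[$ is a triple $(\rho,m,S)$ solving the first two equations in \eqref{lin}, with the following properties. The pair $(\rho,m)$ is weakly continuous in time, with bounded energy. The stress $S(t)$ is a bounded, weakly measurable family of $\mathcal S^n$-valued measures. Finally, $R\ge0$ for a.e.\ $t$.

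With $c_0=\min\{\frac12,\frac1{n(\gamma-1)}\}$ we consider two energies,
\[
\cE(t)=\int\eta+c_0\int\tr R,\qquad\cE^*(t)=\int\eta+\frac12\int\tr R=\int\Big(\frac12\tr S+h(\rho)\Big).
\]
They coincide if $\gamma\le1+2/n$. Inequalities for them are meant for a.e.\ $t$. The identity
\[
\cE=c_0\int\tr S+\Big(\frac12-c_0\Big)\int\frac{|m|^2}{\rho}+\Big(\frac1{\gamma-1}-nc_0\Big)\int p(\rho)
\]
shows that $\cE$ is convex and weakly lower semicontinuous in $(\rho,m,S)$. The condition $R\ge0$ is convex and weakly closed. Hence relaxed solutions with a common bound on $\cE$ are stable under averages and weak limits. They can also be concatenated in time. If $\cE\le e$, then $\int\eta\le e$ at every time.

\begin{lemma}\label{l:exist}
Every finite-energy datum has a relaxed solution with $\cE\le e_0$.
\end{lemma}

\begin{proof}
Let $Y_N$ be the space of vector-valued trigonometric polynomials of degree at most $N$. Convolving with the heat kernel and then approximating the velocity, we find smooth $\rho_N^0>0$ and $u_N^0\in Y_N$ such that $(\rho_N^0,\rho_N^0u_N^0)\to(\rho^0,m^0)$ in $L^1$, with energies at most $e_0+o(1)$. With these data, solve for $\rho$ and $u(t)\in Y_N$ the system
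\[
\dt\rho+\div(\rho u)=0,\qquad\frac d{dt}\int\rho u\cdot\phi=\int(\rho u\otimes u+pI):\nabla\phi\quad\text{for }\phi\in Y_N .
\]
In terms of $u$ and its flow map, this is an ordinary differential equation in $Y_N\times C^1$ with locally Lipschitz right-hand side. Testing with $u$ shows that the energy is conserved.

Nonnegative densities with a given positive mass and bounded $L^\gamma$ norm form a weakly compact set, and a nonzero element of $Y_N$ vanishes only on a null set. Therefore $\int\rho|u|^2\ge c_N\|u\|^2_{Y_N}$. So $u$ stays bounded and the solution is global.

The pairings of $\rho_N$ and $\rho_Nu_N$ with a fixed trigonometric polynomial are Lipschitz in time, uniformly for large $N$. The stresses are bounded in $L^\infty_tL^1_x$. Any weak limit is a relaxed solution with $\cE\le e_0$.
\end{proof}

\subsection{Regularization in space}
We call a relaxed solution \emph{regular} on a time interval if there $\inf\rho>0$ and each spatial derivative of $\rho$, $m$, $S$, of any order $\ge0$, is essentially bounded. We regularize by averaging over accelerated frames, which preserves the sign of $R$ exactly.

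\begin{lemma}\label{l:boost}
Let $(\rho,m,S)$ be a relaxed solution on $[t_1,\infty[$ with mass $M>0$. Let $\ell\in C^{1,1}([t_1,\infty[)$ be convex and nondecreasing, with $\ell(t_1)=0$ and with $\ell'$, $\ell\ell''$ bounded. Then there is a relaxed solution with the same datum and
\[
\tilde\cE\le\cE+\tfrac n2M\big(\ell'^2+\ell\ell''\big).
\]
It coincides with the given one on any interval where $\ell=0$. It is regular on $[t,\infty[$ if $\ell(t)>0$, and on every interval where the given one is regular.
\end{lemma}

\begin{proof}
For $v\in\R^n$ let $(\rho^v,m^v,S^v)$ be the triple
\[
\big(\rho,\ m+\ell'\rho v,\ S+\ell'(v\otimes m+m\otimes v)+\ell'^2\rho\,v\otimes v\big),
\]
translated in space by $\ell(t)v$. Its tensor $R$ is a translate of the original one, and its energy is $\cE+\ell'v\cdot\int m+\frac12\ell'^2|v|^2M$. Moreover,
\[
\dt\rho^v+\div m^v=0,\qquad\dt m^v+\div S^v=\ell''\rho^vv .
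\]
Let $\langle\cdot\rangle$ denote the average in $v$ for the standard Gaussian measure, and set $\tilde\rho=\langle\rho^v\rangle$. Gaussian integration by parts gives $\langle\rho^vv\rangle=-\ell\nabla\tilde\rho$. Hence
\[
\tilde\rho,\qquad\tilde m=\langle m^v\rangle,\qquad\tilde S=\langle S^v\rangle+\ell\ell''\tilde\rho I
\]
solve the first two equations in \eqref{lin}. Since $\ell\ell''\ge0$, convexity gives $\tilde R\ge0$ and the bound on $\tilde\cE$.

For $\ell\ge\ell_0>0$ the averages are convolutions with periodic kernels which are smooth uniformly in $\ell$, and the heat kernel is bounded below. This gives the first regularity statement. The second is immediate from the formulas.
\end{proof}

Convex integration requires a bound on $\cE^*$, which exceeds $\cE$ when $\gamma>1+2/n$. We obtain it by restarting before $R$ has grown.

\begin{lemma}\label{l:cont}
Let $\gamma>1$ and $\eps>0$. Every smooth datum with positive density and energy $e_1$ has a relaxed solution which is regular on $[t_1,\infty[$ and satisfies $\cE^*\le e_1+\eps$.
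\end{lemma}

\begin{proof}
Fix $\eps'>0$. Keep $S$ constant in time, equal to the initial value of $m\otimes m/\rho+pI$ plus a small positive multiple of $I$, and integrate the two linear equations. For a short time this is a smooth relaxed solution with $\cE\le e_1+\eps'/2$. Continue it by Lemma \ref{l:exist}, and apply Lemma \ref{l:boost} with $\ell$ linear of small slope. We obtain a relaxed solution which is regular on $[t_1,\infty[$ and has $\cE\le e_1+\eps'$.

Along it $\int\eta$ is continuous in time. If $\int\eta$ reaches $e_1-\eps'$, stop at the first such time, and repeat the construction from the smooth state reached. Each restart lowers the starting energy by $\eps'$, so there are only finitely many. On each piece $c_0\int\tr R\le2\eps'$. Thus $\cE^*\le e_1+\eps'+\eps'/c_0$.
\end{proof}

\subsection{Regularization in time and the energy flux}

\begin{lemma}\label{l:smooth}
Let a relaxed solution be regular on $[t,\infty[$ for every $t>t_*$. Suppose $\cE^*(t)\le e-g(t)$, where $g$ is positive and nondecreasing on $]t_*,\infty[$. Then there is a smooth subsolution $\tilde Z$ in $\cH$ on $]t_*,\infty[$ with $\int\tilde E\,dx=e$ and
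\[
\|(\tilde\rho,\tilde m)(t)-(\rho,m)(t)\|_{L^\infty}\to0\qquad\text{as }t\downarrow t_* .
\]
If $S$ is smooth for $t_*<t<t_2$ and $t_3<t_2$, we may also require that $(\tilde\rho,\tilde m,\tilde S)=(\rho,m,S+c(t)I)$ for $t\le t_3$, with a scalar function $c$.
\end{lemma}

\begin{proof}
After decreasing $g$, we may assume it is uniformly continuous. Fix $s>t_*$ and let $A(t)=\int_s^t(t-t')S(t')\,dt'$. Then
\begin{equation}\label{potential}
\rho=\rho(s)-(t-s)\div m(s)+\div\div A,\quad m=m(s)-\div\dt A,\quad S=\dt^2A .
\end{equation}
Let $\{\chi_j\}_{j\ge0}$ be a locally finite smooth partition of unity on $]t_*,\infty[$. We take $\chi_0=1$ for large $t$, $\chi_0=0$ near $t_*$, and the other $\chi_j$ compactly supported. Let $\omega_j$ be even mollifiers in time. Define $(\tilde\rho,\tilde m,\hat S)$ by \eqref{potential}, with $\sum\chi_j\,A*\omega_j$ in place of $A$. This smooth triple solves the first two equations in \eqref{lin}.

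It differs from $\sum\chi_j\,(\rho,m,S)*\omega_j$ only by terms in which $\chi_j'$ or $\chi_j''$ multiplies $A*\omega_j-A$ or one of its first derivatives. These terms tend to zero uniformly with the width of $\omega_j$. Moreover, $\rho$ and $m$ are Lipschitz in time on each $[t,\infty[$. So we can choose the widths such that $(\tilde\rho,\tilde m)-(\rho,m)$ tends to zero uniformly as $t\downarrow t_*$, and
\[
\tilde\rho\ge\frac\rho2,\qquad R(\tilde\rho,\tilde m,\hat S)\ge-\frac g{2n}I,\qquad\hat e(t):=\int\Big(\frac12\tr\hat S+h(\tilde\rho)\Big)\le e-\frac g2 .
\]
For the last assertion of the lemma, take $\chi_0=0$ for $t\le t_3$ and $\chi_0=1$ from some time before $t_2$ on, and do not mollify the terms with $j\ge1$. Now set
\[
\tilde S=\hat S+\tfrac2n(e-\hat e)I,\qquad\tilde E=\tfrac12\tr\tilde S+h(\tilde\rho),\qquad\tilde F=-\nabla\Delta^{-1}\dt\tilde E .
\]
Then $\int\tilde E=e$, so $\tilde F$ is well defined and \eqref{lin} holds. Also $\beta=0$ and $R\ge\frac g{2n}I$. All components, and $1/\tilde\rho$, are bounded on each $[t,\infty[$. Lemma \ref{l:H}(ii) concludes the proof.
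\end{proof}

\section{Construction of suitable initial data}\label{s:data}

In this section $\gamma>1$ is arbitrary, $0<\rho_-\le\rho^0\le\rho_+$, and $m^*$ is continuous. We first construct a subsolution with initial density $\rho^0$ and a small excess of initial energy. We then turn the excess into oscillations of the initial momentum. The idea of the second step goes back to \cite{ds2}. However, the compactly supported waves used there need a continuous density, and we replace them by free transport.

\subsection{An extension operator}
A field $Z$ has \emph{trace} $Z^0$ if, for a.e.\ $x$, $Z(y,t)\to Z^0(x)$ as $t\downarrow0$ with $|y-x|\le t$. Put
\[
\mathbf e_S=(0,0,I,0,0),\quad\mathbf e_E=(0,0,0,1,0),\quad\phi(v)=\big(1,v,v\otimes v,\tfrac12|v|^2,\tfrac12|v|^2v\big).
\]
The map $f\mapsto\int f\phi\,dv$ sends $C_c^\infty(B_1)$ onto $\cZ_1$, by linear independence of the polynomials involved. Fix a radial $\psi\ge0$ in $C_c^\infty(B_1)$ with integral $1$. Its image is $z_\psi=(1,0,aI,\frac n2a,0)$ for some $a>0$. Choose a linear right inverse $z\mapsto f_z$ with $f_{z_\psi}=\psi$. For $z=z'+b\,\mathbf e_E$ with $z'\in\cZ_1$, and for $w\in L^\infty(\T^n;\cZ)$, define
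\[
\mathsf K(v)z=f_{z'}(v)\phi(v)+b\,\psi(v)(0,0,0,1,v),\qquad\cT w(x,t)=\int\mathsf K(v)\,w(x-tv)\,dv .
\]
Every vector $\mathsf K(v)z$ has the form $(\rho,\rho v,\rho v\otimes v,E,Ev)$. Hence $\cT w$ solves \eqref{lin}. It is smooth for $t>0$, and $\cT$ preserves $\cZ_0$-valued fields. Since $\int\mathsf K\,dv$ is the identity, $\cT$ fixes constants, and
\begin{equation}\label{average}
|\cT w(x,t)|\le\frac{C}{|B_t|}\int_{B_t(x)}|w| .
\end{equation}
By Lebesgue's theorem, $\cT w$ has trace $w$.

If $w_j\rightharpoonup0$ weakly$^*$, then $\cT w_j\to0$ uniformly for $t\ge r$, for each $r>0$. Indeed, the periodized kernels with $t\ge r$ are bounded in $W^{1,1}(\T^n)$, hence precompact in $L^1$.

\begin{lemma}\label{l:ext}
Let $G\subset\T^n$ be compact. Let $w_j:\T^n\to\cZ_0$ be uniformly bounded and vanish outside $G$, and let their components $(\rho,m,E)$ converge weakly to $0$. Then there are $\cZ_0$-valued solutions $W_j$ of \eqref{lin}, with trace $w_j$ and continuous except at $t=1/j$, such that
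\begin{itemize}
\item $|W_j|\le C_1\|w_j\|_{L^\infty}$, with $C_1=C_1(n)$;
\item $W_j(x,t)=0$ if $\dist(x,G)>t$;
\item $W_j\to0$ uniformly for $t\ge r$, for each $r>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W_j=\cT w_j$ for $t<1/j$. Let $(\rho_j,m_j,E_j)$ be the corresponding components at time $1/j$; by \eqref{lin} they still converge weakly to $0$. Put $w_j'=(\rho_j,m_j,\frac2nE_jI,E_j,0)$ and $W_j(t)=\cT w_j'(t-1/j)$ for $t\ge1/j$. The components $(\rho,m,E)$ do not jump, so \eqref{lin} holds. The other properties follow from \eqref{average} and from $w_j'\rightharpoonup0$.
\end{proof}

\subsection{A subsolution with the given density}
For a constant $E_+$, let
\[
\cD=\{(\rho,m,E):\rho_-\le\rho\le\rho_+,\ \eta(\rho,m)<E\le E_+\}.
\]
A \emph{section} is a continuous map $\Sigma:\cD\to\cU_L$ whose components $(\rho,m,E)$ equal its argument.

\begin{proposition}\label{p:start}
There is $E_+$ such that, for every $\delta\in]0,1]$, there are $L$, a section $\Sigma$, functions $m_1,E^0$ with $(\rho^0,m_1,E^0)\in\cD$ a.e., and a subsolution $Z_1$ in $\cU_L$ on $]0,\infty[$ with trace $\Sigma(\rho^0,m_1,E^0)$. Moreover,
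\begin{equation}\label{small}
\int|m_1-m^*|^2\le\delta,\qquad\int\big(E^0-\eta(\rho^0,m_1)\big)\le n\delta .
\end{equation}
\end{proposition}

\begin{proof}
We use a small stress $R$ where $\rho^0$ is nearly constant and a large one where it is not. The transition between the two will be slow at every scale.

\textit{Step 1: the states.} For $E=\eta(\rho,m)+\frac n2r$ with $r>0$, let
\[
\Sigma_0(\rho,m,E)=\Big(\rho,\ m,\ \frac{m\otimes m}\rho+(p+r)I,\ E,\ (E+p+r)\frac m\rho\Big).
\]
This is the barycenter of $\Phi(\rho,\cdot)$ for the uniform measure on the ball with center $m/\rho$ and radius $\sqrt{(n+2)r/\rho}$. It therefore lies on no supporting hyperplane of the hull of the image of that ball. Consequently, for any $E_+$, we have $\Sigma_0(\cD)\subset\cH_L$ for all large $L$.

Let $\bar p=1+\rho_+^2/\rho_-+p(\rho_+)$. For $\theta\in[0,1]$, $\rho\in[\rho_-,\rho_+]$ and $|m|\le\|m^*\|_\infty$, let $\Gamma(\theta,\rho,m)$ be the state $\Sigma_0$ with density $\rho$, momentum $(1-\theta)m$ and
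\[
r=(1-\theta)\delta+\theta\big(\bar p+a\rho-p(\rho)\big)\ge\delta .
\]
The map $\Gamma$ is Lipschitz, and its range $\cC_0$ is a compact subset of $\cH$. Let $E_+$ bound its $E$-component for all $\delta\le1$. At $\theta=1$,
\[
\Gamma(1,\rho,m)=\rho z_\psi+h(\rho)\mathbf e_E+(0,0,\bar pI,\tfrac n2\bar p,0).
\]
Since $f_{z_\psi}=\psi\ge0$, all values of $\cT[\Gamma(1,\rho^0,m^*)]$ lie in the compact set $\cC_1$ defined by the following conditions. The point $(\rho,E-\frac12\tr S)$ is in the convex hull of the graph of $h$ over $[\rho_-,\rho_+]$, and
\[
|m|\le\rho_+,\qquad\bar pI\le S\le(\bar p+\rho_+)I,\qquad|F|\le\rho_++\max_{[\rho_-,\rho_+]}|h| .
\]
By Lemma \ref{l:U}(ii), $\cC_1\subset\cV$. Also $R\ge I$ on $\cC_1$.

Let $\cC=\cC_0\cup\cC_1$, and choose $L$ with $\cC\cup\Sigma_0(\cD)\subset\cV_L$. By Lemma \ref{l:U}(i) there is $\eps_0>0$ such that
\begin{equation}\label{nbhd}
z\in\cZ_+,\ \dist(z,\cC)\le\eps_0\quad\Longrightarrow\quad z\in\cV_L\ \text{ and }\ R(z)\ge\tfrac\delta2I .
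\end{equation}
Let $\nu_0=\min\{\eps_0/20,\ \delta/8\}$, and define on $\cD$
\[
\Sigma=\Sigma_0-\tfrac2n\kappa\nu\,\mathbf e_S,\qquad\nu=\min\big\{\nu_0,\ \tfrac12\dist(\Sigma_0,\cZ_+\setminus\cV_L)\big\}>0 .
\]
Then $\beta(\Sigma)=\kappa\nu$, and $\Sigma$ is a section. Note that $\nu=\nu_0$ wherever $\Sigma_0\in\cC_0$.

\textit{Step 2: the weight.} Let $\mu>0$ be small. By Lusin's theorem, $\rho^0$ coincides with a continuous function $\rho_c:\T^n\to[\rho_-,\rho_+]$ outside a set $B$ of positive but arbitrarily small measure. Let $\mathsf M$ be the uncentered maximal operator over balls of $\R^n$, and put
\[
\theta=\max\{0,\ 1+\mu^2\log\mathsf M\mathbf 1_B\}.
\]
The theorem of Coifman and Rochberg \cite{cr} states that $\|\log\mathsf Mf\|_{BMO}\le C(n)$ whenever $f\not\equiv0$ and $\mathsf Mf<\infty$ a.e. So the mean oscillation of $\theta$ on every ball is at most $C\mu^2$. If a ball $D$ satisfies $|B\cap D|\ge\mu|D|$, then $\theta\ge1-\mu$ on $D$. By the weak type inequality, $\int\theta\le Ce^{1/\mu^2}|B|$.

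Let $m_1=(1-\theta)m^*$, and let $E^0$ be the $E$-component of $\Gamma(\theta,\rho^0,m^*)$. Once $\mu$ is fixed, we take $|B|$ so small that \eqref{small} holds. We have
\[
Z^0:=\Sigma(\rho^0,m_1,E^0)=\Gamma(\theta,\rho^0,m^*)-\tfrac2n\kappa\nu_0\mathbf e_S .
\]

\textit{Step 3: short times.} Let $Z=\cT Z^0$. Choose $t_0$ so that $\rho_c$ and $m^*$ oscillate by at most $\mu$ on balls of radius $t_0$. Consider $D=B_t(x)$ with $t\le t_0$.

If $|B\cap D|<\mu|D|$, then $\Gamma(\theta,\rho^0,m^*)$ is within $C\mu$, in mean over $D$, of the constant $\Gamma(\theta_D,\rho_c(x),m^*(x))\in\cC_0$. Here $\theta_D$ is the average of $\theta$ over $D$. Otherwise, $\Gamma(\theta,\rho^0,m^*)$ is within $C\mu$ of $\Gamma(1,\rho^0,m^*)$ on $D$. In both cases \eqref{average} shows that $Z(x,t)$ is within $C\mu$ of $\cC-\frac2n\kappa\nu_0\mathbf e_S$, with $C$ independent of $\mu$ and $B$. We fix $\mu$ so small that, for $t\le t_0$,
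\[
\dist(Z,\cC)\le\eps_0/2,\qquad\kappa\beta(Z)\ge|\kappa|\nu_0/2 .
\]
By \eqref{nbhd}, these values lie in a compact subset of $\cU_L$ on which $R\ge\frac\delta2I$. Since $|\beta(Z^0)|\le\nu_0$, after decreasing $t_0$ we also have $\int|\beta(Z)|\,dx\le2\nu_0$ for $t\le t_0$.

\textit{Step 4: all times.} Let $e=\int E^0$, which is the integral of the $E$-component of $Z$ at every time. On $]0,t_0]$ the triple $(\rho,m,S-\frac\delta2I)$ taken from $Z$ is a smooth relaxed solution, with
\[
\cE^*=e-\int\beta(Z)-\frac{n\delta}4\le e-\frac{n\delta}8 .
\]
Continue it after $t_0$ by Lemma \ref{l:cont}, keeping $\cE^*\le e-n\delta/16$. Lemma \ref{l:smooth} then gives a subsolution $\tilde Z$ in $\cH$ with $\int\tilde E=e$. For $t\le t_0/2$ it has the same $(\rho,m)$ as $Z$, and $\tilde S=S+c(t)I$. Comparing total energies gives $\frac n2c=\int\beta(Z)$.

Let $\chi(t)$ increase smoothly from $0$ at $t_0/4$ to $1$ at $t_0/2$. Define $Z_1=Z$ for $t<t_0/4$ and $Z_1=\tilde Z$ for $t\ge t_0/2$. In between, take the components $(\rho,m,S,E)$ of $(1-\chi)Z+\chi\tilde Z$, and $F=-\nabla\Delta^{-1}\dt E$. Then $Z_1$ solves \eqref{lin}.

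In the transition, $Z_1$ is obtained from $Z+\chi c\,(\mathbf e_S+\frac n2\mathbf e_E)$ by multiplying $\beta$ by $1-\chi$ and changing $F$. The added term preserves $\beta$ and has norm at most $\eps_0/2$. By \eqref{nbhd} and Lemma \ref{l:U}(ii), all values of $Z_1$ lie in a compact subset of $\cV$.

Finally, for $t\ge t_0/4$ we subtract from $Z_1$ a small positive constant multiple of $\kappa\mathbf e_S$. This does not affect \eqref{lin}, and by Lemma \ref{l:U}(i) it moves all values into a compact subset of $\cU$. It remains to enlarge $L$ to a sufficiently large integer.
\end{proof}

\subsection{Attaining the initial energy}

\begin{proposition}\label{p:sat}
In the setting of Proposition \ref{p:start}, there is $m^0$ with
\[
\eta(\rho^0,m^0)=E^0\ \text{ a.e.},\qquad\int\frac{|m^0-m_1|^2}{\rho^0}\le(2n+2)\delta,
\]
and there is a subsolution in $\cU_L$ on $]0,\infty[$ which solves \eqref{lin} with initial values $(\rho^0,m^0,E^0)$.
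\end{proposition}

\begin{proof}
Let $\mathcal Y$ be the set of subsolutions in $\cU_L$ whose trace is $\Sigma(\rho^0,m,E^0)$ for some $m$ with $(\rho^0,m,E^0)\in\cD$ a.e. By bounded convergence, they solve \eqref{lin} with initial values $(\rho^0,m,E^0)$. Write
\[
\langle m,m'\rangle=\int\frac{m\cdot m'}{\rho^0},\qquad D(m)=\int\big(E^0-\eta(\rho^0,m)\big)=\text{const}-\tfrac12\langle m,m\rangle .
\]

\textit{Step 1.} We claim that there is a positive nondecreasing function $\alpha$ with the following property. For every $Z\in\mathcal Y$, with initial momentum $m$, there are $Z^j\in\mathcal Y$, with initial momenta $m^j\rightharpoonup m$, such that $Z^j\to Z$ uniformly for $t\ge r$, for each $r>0$, and
\[
\lim_jD(m^j)\le D(m)-\alpha(D(m)).
\]

Let $d=D(m)>0$, and let $\cD_d$ be the compact subset of $\cD$ where $E-\eta\ge d/2$. There is $\eps>0$ such that the closed $2\eps$-neighborhood of $\Sigma(\cD_d)$ in $\cZ_0$ lies in $\cU_L$. Let $\mathbf e_1$ be the first basis vector of $\R^n$. There is $s>0$ such that, for $(\rho,m',E)\in\cD_d$, the points $(\rho,m'\pm s\mathbf e_1,E)$ lie in $\cD$ and
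\[
|\Sigma(\rho,m'\pm s\mathbf e_1,E)-\Sigma(\rho,m',E)|\le\eps/C_1 .
\]
Both $\eps$ and $s$ can be chosen as nondecreasing functions of $d$ alone.

The set where $(\rho^0,m,E^0)\in\cD_d$ has measure at least $d/(2E_+)$. By Egorov's theorem it contains a compact set $G$, with $|G|\ge d/(4E_+)$, on which $Z$ attains its trace uniformly. Thus there is $r_0>0$ such that $Z(x,t)$ is within $\eps$ of $\Sigma(\cD_d)$ whenever $\dist(x,G)\le t\le r_0$. Put
\[
m^j=m+s\operatorname{sign}(\sin2\pi jx_1)\mathbf 1_G\,\mathbf e_1,\qquad w_j=\Sigma(\rho^0,m^j,E^0)-\Sigma(\rho^0,m,E^0).
\]
The components $(\rho,m,E)$ of $w_j$ are $(0,m^j-m,0)$, which tend weakly to $0$. Let $Z^j=Z+W_j$, with $W_j$ from Lemma \ref{l:ext}.

For $t\le r_0$, either $W_j=0$ or $Z^j$ is within $2\eps$ of $\Sigma(\cD_d)$. For $t\ge r_0$, $Z$ takes values in a compact subset of $\cU_L$, and $W_j\to0$ uniformly. So $Z^j\in\mathcal Y$ for large $j$. Since $D(m^j)\to d-\frac{s^2}2\int_G1/\rho^0$, the claim holds with $\alpha(d)=s^2d/(8\rho_+E_+)$.

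\textit{Step 2.} Starting from $Z_1$, we construct $Z_k\in\mathcal Y$ with initial momenta $m_k$. Let $d_i>0$ be the distance between $Z_i(\T^n\times[1/i,\infty[)$ and $\cZ_0\setminus\cU_L$. Apply Step 1 to $Z_k$, with $j>k$ so large that, for all $i\le k$,
\begin{gather*}
D(m_{k+1})\le D(m_k)-\tfrac12\alpha(D(m_k)),\qquad|\langle m_{k+1}-m_k,m_i\rangle|\le2^{-k}\delta,\\
\sup_{t\ge1/i}|Z_{k+1}-Z_k|\le2^{-k-1}d_i .
\end{gather*}
The times of discontinuity accumulate only at $0$. By the last inequality, $Z_k$ converges for $t>0$ to a subsolution in $\cU_L$. By the first, $D(m_k)\to0$. By the second, for $k>i$,
\[
\langle m_k-m_i,m_k-m_i\rangle=2D(m_i)-2D(m_k)-2\langle m_k-m_i,m_i\rangle\le2D(m_i)+2^{2-i}\delta .
\]
Hence $m_k$ converges in $L^2$ to some $m^0$, and $i=1$ gives the stated estimate. We have $\eta(\rho^0,m^0)\le E^0$ and $D(m^0)=0$, so equality holds a.e. The weak form of \eqref{lin} with its initial values passes to the limit by bounded convergence.
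\end{proof}

\section{Proof of the main theorems}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:density}]
We may assume that $m^*$ is continuous. Propositions \ref{p:start} and \ref{p:sat} give $m^0$ with $\|m^0-m^*\|_{L^2}^2\le C\delta$ and $|m^0|^2\le2\rho_+E_+$, where $C$ and $E_+$ do not depend on $\delta$. So $\|m^0-m^*\|_{L^q}<\eps$ for small $\delta$.

Apply \eqref{assemble} to the subsolution of Proposition \ref{p:sat}. The fields $Z^{(j)}$ take values in $K_L$. The sum $\sum_iW_i^{(j)}$ converges boundedly, so it solves \eqref{lin} on $\T^n\times\R$, and it vanishes for $t<0$. Thus each $Z^{(j)}$ solves \eqref{lin} with initial values $(\rho^0,m^0,\eta(\rho^0,m^0))$. It is therefore a bounded entropy solution, with equality in \eqref{entropy}. The $Z^{(j)}$ differ on every $J_i$, hence on every $[0,\tau[$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
Here $\cE=\cE^*$. Let $\mathfrak R$ be the set of relaxed solutions with the given datum and $\cE\le e_0$. It is convex, and nonempty by Lemma \ref{l:exist}. With $\inf\emptyset=\infty$, define
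\[
T^*=\inf\Big\{t:\ \int\eta(\rho,m)(x,t)\,dx<e_0\ \text{ for some element of }\mathfrak R\Big\}.
\]

(a) For $t<T^*$, every element of $\mathfrak R$ has $\int\eta=e_0$. Hence $R=0$ for a.e.\ $t<T^*$, and the element is a weak solution on $[0,T^*[$. Any two elements coincide there, because their average is in $\mathfrak R$ and $\eta$ is strictly convex. A finite-energy solution on $[0,T[$, stopped at any earlier time, extends to an element of $\mathfrak R$ by Lemma \ref{l:exist}. This proves (a).

(b) Choose times $t_k\to T^*$ and elements of $\mathfrak R$ with $\int\eta=e_0-g_k$ at time $t_k$, where $g_k>0$. Restart the $k$-th element at $t_k$ by Lemma \ref{l:exist}, so that $\cE\le e_0-g_k$ afterwards. The average of these solutions with weights $2^{-k}$, $k\ge1$, satisfies
\[
\cE(t)\le e_0-g(t),\qquad g(t)=\sum_{t_k<t}2^{-k}g_k .
\]
The function $g$ is nondecreasing, at most $e_0$, and positive for $t>T^*$.

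Let $\ell=\ell'=0$ on $[0,T^*]$ and $\ell''=\eps g\mathbf 1_{]T^*,T^*+1[}$, where $\eps=\min\{1/e_0,1/(2nM)\}$ and $M=\int\rho^0$. Then $\ell'\le\eps g\le1$, and $\ell\le1$ where $\ell''\neq0$. Thus $\frac n2M(\ell'^2+\ell\ell'')\le g/2$. Lemma \ref{l:boost} gives an element of $\mathfrak R$ with $\cE\le e_0-g/2$, regular on $[t,\infty[$ for every $t>T^*$. Lemma \ref{l:smooth} turns it into a subsolution $\tilde Z$ in $\cH$ on $]T^*,\infty[$. This subsolution has $\int\tilde E=e_0$, and $(\tilde\rho,\tilde m)$ has the same weak limit as before when $t\downarrow T^*$.

Form the fields \eqref{assemble} from $\tilde Z$. By the third equation in \eqref{lin}, the $E$-component of each $W_i^{(j)}$ has zero integral at a.e.\ time. So $Z^{(j)}$ has energy $e_0$ at a.e.\ time. This bounds the components $(\rho,m,S)$ of $Z^{(j)}$, like those of $\tilde Z$, in $L^\infty_tL^1_x$. By dominated convergence, $\sum_iW_i^{(j)}$ solves the first two equations in \eqref{lin} across $t=T^*$.

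Joined to the solution from (a), or to the datum if $T^*=0$, each $Z^{(j)}$ is therefore a global finite-energy solution. Its remaining properties were recorded after \eqref{assemble}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:no}]
We use the fact that very fast approximation by smooth solutions forces uniqueness; compare \cite{ga} for the incompressible case. Fix $0\le\varphi\in C_c^\infty(]0,1[)$ with $\int\varphi^2=1$. On $[0,1]$, and then periodically, define
\[
v_k(s)=\eps_k^{-1}\varphi\big((s-2^{-k})/\eps_k^3\big),\qquad V_k=v_1+\dots+v_k,\qquad V=\lim V_k ,
\]
where $\eps_1=\frac12$ and $\eps_{k+1}=\min\{\eps_k/2,\ k^{-1}\exp(-k\|V_k'\|_\infty)\}$. The $v_k$ have disjoint supports, $\int v_k^2=\eps_k$ and $\int v_k^3=\int\varphi^3$. So $V\in L^2\setminus L^3$. The shear flow $\rho=1$, $m=V(x_2)\mathbf e_1$ is a stationary finite-energy solution with $\Psi\notin L^1$.

Let $(\rho,\rho u)$ be any finite-energy solution with this datum, and let
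\[
H_k(t)=\int\Big(\tfrac12\rho\,|u-V_k(x_2)\mathbf e_1|^2+P(\rho)-P'(1)(\rho-1)-P(1)\Big)dx .
\]
Test the momentum equation with $V_k\mathbf e_1$ and the mass equation with $V_k^2/2$. Together with $\int\eta\le e_0$, this gives
\[
H_k(t)\le H_k(0)-\int_0^t\!\!\int\rho\,(u_1-V_k)\,u_2\,V_k'\le\eps_{k+1}+\|V_k'\|_\infty\int_0^tH_k .
\]
By Gronwall's lemma, $H_k(t)\le1/k$ for $k\ge t$. Letting $k\to\infty$, we find $\rho=1$ and $u=V\mathbf e_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:general}]
For a constant $\bar p>\max p(\rho^0)$, the stationary field
\[
Z=\big(\rho^0,\ 0,\ \bar pI,\ \tfrac n2\bar p+h(\rho^0),\ 0\big)
\]
solves \eqref{lin} and takes values in a single $\cH_L$. Apply Proposition \ref{p:crit} on the intervals $]i,i+1[$, $i\ge0$, fixing the choice $W_0$ on $]0,1[$ and varying the others. The density remains $\rho^0$.

Following \cite{cvy}, we shift time to a Lebesgue point $s\in]0,1[$ of the map $t\mapsto(Z+W_0)(t)\in L^1(\T^n)$ at which its value lies in $K_L$ a.e. Let $m^0$ be the momentum at time $s$. All the shifted fields solve \eqref{lin} with initial values $(\rho^0,m^0,\eta(\rho^0,m^0))$, so they are bounded entropy solutions with the same datum.
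\end{proof}

\end{document}
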